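\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Top}{\mathcal T}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem*{theorem-non}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A short proof of the stability of the flat interface\\ for gravity Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the interface between two Stokes fluids of equal viscosity in a horizontally periodic strip, with the denser fluid below. Gancedo, Granero-Belinch\'on and Salguero proved that small $H^3$ perturbations of the flat interface exist globally and decay in $L^2$ like $t^{-m}$ for every $m<2$. We give a short, self-contained proof of this theorem. An integration by parts turns the nonlinearity into a single integral with a Lipschitz kernel, and the $H^3$ norm is then seen to be non-increasing. No singular integrals, semi-group estimates or time-weighted norms are needed, and we obtain the optimal rate $t^{-3}$. The same formulation also recovers their results on analytic interfaces.
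\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper concerns the relaxation under gravity of the interface between two viscous fluids whose inertia is negligible. The fluids occupy $\TT\times\RR$, where $\TT=\RR/2\pi\ZZ$ is identified with $[-\pi,\pi]$. They are separated by a graph
$$
\Gamma(t)=\{(\alpha,h(\alpha,t)):\ \alpha\in\TT\},
$$
and the density $\rho$ equals a constant $\rho^+$ above $\Gamma(t)$ and a constant $\rho^-$ below it. With gravity and the common viscosity set to one, the motion obeys
\begin{equation}\label{stokes}
-\Delta u+\nabla p=-\rho\,(0,1)^t,\qquad \nabla\cdot u=0,\qquad \rho_t+u\cdot\nabla\rho=0 .
\end{equation}
We write $\bar\rho=(\rho^--\rho^+)/4$, so that the Rayleigh--Taylor (RT) stable case is $\bar\rho>0$. At the linear level the $k$-th Fourier mode of $h$ is damped at the rate $\bar\rho/|k|$. Thus there is neither smoothing nor a spectral gap.

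Gancedo, Granero-Belinch\'on \& Salguero \cite{GGS} reduced \eqref{stokes} to a contour dynamics equation and proved the asymptotic stability of the flat interface in $H^3$ and in spaces of analytic functions. They later obtained global well-posedness for $C^{1,\gamma}$ curves of any size \cite{GGS2}. Gancedo, Granero-Belinch\'on, Hu, Salguero \& Yao \cite{GGHSY} proved growth of the length or the curvature in the unstable case, and turning of certain interfaces in the stable one. With surface tension the problem is parabolic, and its equilibria were studied by B\"ohme \& Matioc \cite{BM}. For smooth stratified densities in a channel, stability is due to Dalibard, Guillod \& Leblond \cite{DGL}, and Park \cite{Park} gave a proof based on the potential energy.

Our subject is the $H^3$ stability theorem \cite[Theorem 1]{GGS}. The only earlier proof that we know of is the original one. It splits the nonlinearity into four integrals and estimates each of them twice: in $H^2$, to combine Duhamel's formula with the decay of the linear semi-group, and in an $H^3$ energy estimate, where Hilbert transforms are extracted from the most singular terms. Each estimate needs the other, and they are closed together in a time-weighted norm.

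Here the four integrals are replaced by one, whose kernel is not singular. The damping then absorbs the nonlinearity at each fixed time. Global existence therefore requires no information about decay, and the decay follows afterwards from a scalar differential inequality.

\section{Main results and methodology}

The theorem in \cite{GGS} is a statement about the following contour equation, which we take as our starting point. Primes denote spatial derivatives, and we omit the time variable. With
\begin{equation}\label{xyab}
x=\alpha-\beta,\qquad y=h(\alpha)-h(\beta),\qquad a=h'(\alpha),\qquad b=h'(\beta),
\end{equation}
the equation is
\begin{equation}\label{graph}
h_t(\alpha)=\frac{\bar\rho}{2\pi}\int_\TT Q(\alpha,\beta)\,h(\beta)\,d\beta,
\end{equation}
where
$$
Q=(1+ab)\log\big(2(\cosh y-\cos x)\big)+\frac{(ab-1)\,y\sinh y+(a+b)\,y\sin x}{\cosh y-\cos x}.
$$

For $f=\sum_k\hat f(k)e^{ik\alpha}$ and $s\in\RR$ we set
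$$
\Lambda^sf=\sum_{k\neq0}|k|^s\hat f(k)e^{ik\alpha},\qquad \norm{f}_s=\norm{\Lambda^sf}_{L^2}.
$$
The quantity $\norm f_s$ is non-decreasing in $s$, and log-convex in $s$ by H\"older's inequality. On functions of zero mean it is the $H^s$ norm. We denote the $L^2$ product by $\langle\cdot,\cdot\rangle$ and absolute constants by $C$.

\begin{theorem-non}[Global existence and optimal decay for small data]
There is an absolute constant $\delta>0$ with the following property. Let $\bar\rho>0$ and let $h_0\in H^3(\TT)$ satisfy $\norm{h_0}_3<\delta$. Then \eqref{graph} has a global classical solution with datum $h_0$ which, for every $T>0$, belongs to $C([0,T];H^3)$ and is unique in that class. Its mean is constant, and for all $t\ge0$
\begin{equation}\label{main}
\norm{h(t)}_3\le\norm{h_0}_3,\qquad
\norm{h(t)-\hat h_0(0)}_{L^2}\le\Big(1+\frac{\bar\rho\,t}{6}\Big)^{-3}\norm{h_0}_3 .
\end{equation}
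\end{theorem-non}

Constants are steady states, so the mean has to be subtracted. In \cite{GGS} it is normalized to zero at the start of the proof. With that normalization, \eqref{main} gives
$$
(1+t)^m\norm{h(t)}_{L^2}+\norm{h(t)}_{H^3}\le C(\bar\rho)\norm{h_0}_{H^3}\qquad\text{for all }m\le3 .
$$
The range $\frac32<m<2$ is \cite[Theorem 1]{GGS}. We also show that the estimate fails for $m>3$.

The proof has three steps. In Section \ref{sec:contour} we write \eqref{graph} as $h_t=-\bar\rho(\Lambda^{-1}h+N(h))$, where $N(h)$ is the integral of $h'(\alpha)-h'(\beta)$ against a Lipschitz kernel. In Section \ref{sec:nonlinear} we show that $N$ contributes at most half of the dissipation to the $L^2$ and $H^3$ energy balances. In Section \ref{sec:global} we conclude by Galerkin approximation. Section \ref{sec:analytic} is a complement, not needed for the theorem above, in which we recover Theorems 2--4 of \cite{GGS} on analytic interfaces.

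Several ingredients are borrowed. Contour equations written with a difference of slopes are familiar from SQG fronts (Rodrigo \cite{Rod}, Hunter \& Shu \cite{HS}) and from the Muskat problem (C\'ordoba \& Gancedo \cite{CG}). The potential $W$ below equals $8\pi(K(x,y)-K(x,0))$, where $K$ is the biharmonic Green function of \cite{GGS}, although we do not use this fact. Obtaining decay by interpolating between the dissipation and a bounded higher norm is a classical device; see Guo \& Tice \cite{GT} and Park \cite{Park} for closely related problems. The construction of solutions follows the usual energy method \cite[Chapter 3]{MB}. Our contribution is the reduction of \eqref{graph} in Proposition \ref{prop:form} and the absorption estimate in Proposition \ref{prop:absorb}.

\section{The contour dynamics formulation with a Lipschitz kernel}\label{sec:contour}

\subsection{The kernel}

For $z=x+iy$ with $x\notin2\pi\ZZ$, define
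$$
\ell(x,y)=\log\big(2(\cosh y-\cos x)\big)=\log|2\sin(z/2)|^2 .
$$
This function is harmonic, and $\ell_x=\operatorname{Re}\cot(z/2)$. Our kernel is
$$
R(x,y)=\int_0^y s\,\ell_x(x,s)\,ds=\int_0^y\frac{s\sin x}{\cosh s-\cos x}\,ds .
$$

\begin{lem}[Kernel bounds]\label{lem:kernel}
If $0<|x|\le\pi$ and $|y|\le L|x|$, then
$$
|R|\le CL^2|x|,\qquad |R_x|\le CL^2,\qquad |R_y|\le CL,\qquad |xR_{yy}|+|x^2R_{yyy}|\le C(1+L).
$$
\end{lem}

\begin{proof}
From $|\sin(z/2)|\ge|\sin(x/2)|\ge|x|/\pi$ and $\cot^2=\sin^{-2}-1$ we get $|\cot(z/2)|\le C/|x|$. The $j$-th derivative of $\cot$ is a polynomial of degree $j+1$ in $\cot$. Hence $|\nabla^j\ell_x|\le C|x|^{-1-j}$ for $j=0,1,2$. The first two bounds follow by integration, and the others from
$$
R_y=y\ell_x,\qquad R_{yy}=\ell_x+y\ell_{xy},\qquad R_{yyy}=2\ell_{xy}+y\ell_{xyy}.
$$
\end{proof}

\subsection{The equation for the free boundary}

For $h,w\in C^1(\TT)$ let
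$$
\Top_hw(\alpha)=\frac1{2\pi}\int_\TT R\big(\alpha-\beta,h(\alpha)-h(\beta)\big)\big(w'(\alpha)-w'(\beta)\big)\,d\beta,
\qquad N(h)=\Top_hh .
$$

\begin{prop}[Reduced contour equation]\label{prop:form}
For $h\in C^1(\TT)$, the right-hand side of \eqref{graph} equals $-\bar\rho\,(\Lambda^{-1}h+N(h))$.
\end{prop}

\begin{proof}
Let $W(x,y)=\int_0^ys\,\ell(x,s)\,ds$, so that $W_x=R$ and $W_y=y\ell$. Since $\ell$ is harmonic,
$$
W_{xx}=-\int_0^ys\,\ell_{yy}(x,s)\,ds=\ell-y\ell_y-\ell(x,0),\qquad W_{xy}=y\ell_x,\qquad W_{yy}=\ell+y\ell_y .
$$
Fix $\alpha$ and use the notation \eqref{xyab}. On functions of $(x,y)$ we have $\frac{d}{d\beta}=-\partial_x-b\,\partial_y$, and therefore
$$
Q=\ell(x,0)+W_{xx}+(a+b)W_{xy}+ab\,W_{yy}=\ell(x,0)-\frac{d}{d\beta}\big(W_x+aW_y\big).
$$
Because $\ell(x,0)=-\sum_{k\ne0}e^{ikx}/|k|$, the first term contributes $-\bar\rho\Lambda^{-1}h$ to \eqref{graph}.

As $\beta\to\alpha$ we have $y=O(|x|)$, so $W$, $W_x$ and $W_y$ tend to zero. We can thus integrate by parts with no boundary terms:
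$$
-\int_\TT h(\beta)\frac{d}{d\beta}\big(W_x+aW_y\big)\,d\beta=\int_\TT(bW_x+ab\,W_y)\,d\beta=\int_\TT(b-a)\,W_x\,d\beta .
$$
In the last step we used $\int_\TT(W_x+bW_y)\,d\beta=-\int_\TT\frac{dW}{d\beta}\,d\beta=0$. The final integral is $-2\pi N(h)$.
\end{proof}

In the RT stable case we rescale time so that $\bar\rho=1$. After the change of variables $\beta\mapsto\alpha-\beta$, the equation reads
\begin{equation}\label{reduced}
h_t+\Lambda^{-1}h+N(h)=0,\qquad N(h)=\frac1{2\pi}\int_\TT R(\beta,f)\,f'\,d\beta,
\end{equation}
where $f(\alpha)=h(\alpha)-h(\alpha-\beta)$. For each $\beta\neq0$ the integrand is the $\alpha$-derivative of a periodic function. Hence $N(h)$ has zero mean, and the mean of $h$ is conserved. Moreover, \eqref{reduced} is unchanged when a constant is added to $h$.

\section{The nonlinear operator}\label{sec:nonlinear}

The operator $\Top_h$ loses one derivative, but, as for a transport term, the loss disappears in energy estimates.

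\begin{lem}[$L^2$ estimates]\label{lem:L2}
Let $h,g,w\in C^1(\TT)$ with $|h'|,|g'|\le L$. Then
\begin{align}
|\langle\Top_hw,w\rangle|&\le CL^2\norm w_{L^2}^2,\label{transport}\\
|\langle N(h)-N(g),h-g\rangle|&\le CL^2\norm{h-g}_{L^2}^2,\label{difference}\\
\norm{N(h)-N(g)}_{L^\infty}&\le CL^2\norm{h-g}_{C^1}.\label{lipschitz}
\end{align}
\end{lem}

\begin{proof}
Let $\kappa(\alpha,\beta)=R(\alpha-\beta,h(\alpha)-h(\beta))$. By Lemma \ref{lem:kernel}, $\kappa$ extends continuously by zero to the diagonal, and off the diagonal $|\kappa|+|\partial_\alpha\kappa|+|\partial_\beta\kappa|\le CL^2$. So $\kappa$ is Lipschitz on $\TT^2$, and integration by parts gives
$$
2\pi\langle\Top_hw,w\rangle=\iint_{\TT^2}\Big(-\frac12\,\partial_\alpha\kappa\;w(\alpha)^2+\partial_\beta\kappa\;w(\alpha)w(\beta)\Big)d\alpha\,d\beta .
$$
This proves \eqref{transport}. Now take $w=h-g$ and write $N(h)-N(g)=\Top_hw+(\Top_h-\Top_g)g$. The mean value theorem and the bound $|R_y|\le CL$ give
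$$
|(\Top_h-\Top_g)g(\alpha)|\le CL^2\int_\TT|w(\alpha)-w(\beta)|\,d\beta .
$$
Together with \eqref{transport} this yields \eqref{difference}, and together with $|\kappa|\le CL^2$ it yields \eqref{lipschitz}.
\end{proof}

\begin{prop}[The damping absorbs the nonlinearity]\label{prop:absorb}
There is an absolute constant $0<\delta\le\frac12$ such that every smooth $h$ with zero mean and $\norm h_3\le2\delta$ satisfies
$$
|\langle\Lambda^sN(h),\Lambda^sh\rangle|\le\frac12\norm h_{s-1/2}^2\qquad\text{for }s=0\text{ and }s=3 .
$$
\end{prop}

\begin{proof}
Let $\norm h_3\le1$. By Sobolev embedding,
$$
L:=\norm{h'}_{L^\infty}\le C\norm h_2\le C,\qquad M:=\norm{h''}_{L^\infty}\le C\norm h_3\le C .
$$
We first show that
\begin{equation}\label{quartic}
|\langle\Lambda^sN(h),\Lambda^sh\rangle|\le C\norm h_2^2\,\norm h_s^2,\qquad s=0,3 .
\end{equation}
For $s=0$ this is \eqref{transport} with $w=h$. For $s=3$ we differentiate the integral in \eqref{reduced} three times:
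$$
N(h)'''=\Top_h(h''')+\frac1{2\pi}\int_\TT J\,d\beta,
$$
where
$$
J=R_y\,\big(4f'f'''+3(f'')^2\big)+6R_{yy}\,(f')^2f''+R_{yyy}\,(f')^4
$$
and the derivatives of $R$ are evaluated at $(\beta,f)$. We have
$$
|f|\le L|\beta|,\qquad |f'|\le\min\{2L,M|\beta|\},\qquad |f''|\le2M .
$$
By Lemma \ref{lem:kernel}, the first three $\alpha$-derivatives of $R(\beta,f)f'$ are then bounded uniformly in $\beta$, which justifies the differentiation, and
$$
|J|\le C\big(L^2|f'''|+LM|f''|+L^2M^2\big).
$$
Hence the $L^2(d\alpha)$ norm of $J$ is at most $C\norm h_2^2\norm h_3$, uniformly in $\beta$. Pairing with $h'''$ and applying \eqref{transport} with $w=h'''$, we obtain \eqref{quartic} for $s=3$.

Next, in both cases,
$$
\norm h_2\norm h_s\le\norm h_3\norm h_{s-1/2}.
$$
For $s=3$ this is just $\norm h_2\le\norm h_{5/2}$. For $s=0$ it follows from $\norm h_0\norm h_2\le\norm h_{-1/2}\norm h_{5/2}$, which holds by log-convexity. So the right-hand side of \eqref{quartic} is at most $C\norm h_3^2\norm h_{s-1/2}^2$, and it suffices to take $4C\delta^2\le\frac12$.
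\end{proof}

\section{Global existence and decay in $H^3$ in the RT stable case}\label{sec:global}

We now prove the main theorem, with the constant $\delta$ of Proposition \ref{prop:absorb}.

\begin{theo}[Global existence and optimal decay for small data]\label{thm:main}
Let $\bar\rho>0$, $h_0\in H^3(\TT)$ and $\norm{h_0}_3<\delta$. Then \eqref{graph} has a unique solution $h\in C([0,T];H^3)$ with datum $h_0$, for every $T>0$. This solution is classical, has constant mean and satisfies \eqref{main}.
\end{theo}

\begin{proof}
By Section \ref{sec:contour} we may assume that $\bar\rho=1$ and $\hat h_0(0)=0$, and work with \eqref{reduced}. By \eqref{lipschitz}, the map $h\mapsto\Lambda^{-1}h+N(h)$ is locally Lipschitz from $H^2$ to $C(\TT)$. Thus any solution that is continuous in time with values in $H^2$ is $C^1$ in $(\alpha,t)$ and satisfies the equation pointwise.

\medskip\noindent\textbf{Uniqueness:} Let $h,g\in C(I;H^2)$ be solutions on a compact interval $I$, and let $L$ bound their slopes. By \eqref{difference},
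$$
\Big|\frac d{dt}\norm{h-g}_{L^2}^2\Big|\le C(1+L^2)\norm{h-g}_{L^2}^2 .
$$
By Gr\"onwall's inequality, if $h$ and $g$ agree at one time, they agree on $I$.

\medskip\noindent\textbf{The $H^3$ estimate:} Let $P_n$ be the projection onto the frequencies $0<|k|\le n$. Let $h_n$ solve the ordinary differential equation
$$
\partial_th_n+\Lambda^{-1}h_n+P_nN(h_n)=0,\qquad h_n(0)=P_nh_0,
$$
in the range of $P_n$. As long as $\norm{h_n}_3\le2\delta$, Proposition \ref{prop:absorb} gives
\begin{equation}\label{energy}
-3\norm{h_n}_{s-1/2}^2\le\frac d{dt}\norm{h_n}_s^2\le-\norm{h_n}_{s-1/2}^2,\qquad s=0,3 .
\end{equation}
Take $s=3$. Using the upper bound forward in time and the lower bound backward in time, we find
\begin{equation}\label{H3}
\norm{h_n(t)}_3\le
\begin{cases}
\norm{h_0}_3,& t\ge0,\\
e^{3|t|/2}\norm{h_0}_3,& -\frac13\le t\le0 .
\end{cases}
\end{equation}
Both bounds are smaller than $2\delta$. So $h_n$ exists, and \eqref{energy} and \eqref{H3} hold, on all of $[-\frac13,\infty)$. Negative times will serve only to prove continuity in $H^3$.

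\medskip\noindent\textbf{The $L^2$ decay:} Assume $h_0\neq0$ and let $E=\norm{h_n}_0^2/\norm{h_0}_3^2$, so that $E(0)\le1$. For $t\ge0$, log-convexity and \eqref{H3} give
$$
\norm{h_n}_0\le\norm{h_n}_{-1/2}^{6/7}\norm{h_0}_3^{1/7}.
$$
Then \eqref{energy} with $s=0$ implies $\frac{d}{dt}E\le-E^{7/6}$, and hence
\begin{equation}\label{decay}
E(t)\le(1+t/6)^{-6}.
\end{equation}

\medskip\noindent\textbf{Global existence:} The functions $h_n$ are uniformly bounded in $H^3$, and by \eqref{lipschitz} their time derivatives are uniformly bounded in $L^2$. By interpolation and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([-\frac13,T];H^2)$, for every $T$, to a function $h$. Using \eqref{lipschitz} we pass to the limit in the time-integrated equation, so $h$ solves \eqref{reduced} with datum $h_0$. The bounds \eqref{H3} and \eqref{decay} pass to the limit by lower semicontinuity. This proves \eqref{main}.

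\medskip\noindent\textbf{Continuity in $H^3$:} Since $h$ is bounded in $H^3$ and continuous in $H^2$, it is weakly continuous in $H^3$. Fix $t_0\ge0$. As $\norm{h(t_0)}_3<\delta$, we can repeat the construction starting from $h(t_0)$ at time $t_0$, and by uniqueness we obtain $h$ again. Then \eqref{H3} gives
$$
\limsup_{t\to t_0}\norm{h(t)}_3\le\norm{h(t_0)}_3 .
$$
In a Hilbert space, this and weak convergence imply strong convergence.
\end{proof}

\begin{rem}[The exponent $3$ is optimal]
Let $\bar\rho=1$ and let $h_0$ be a multiple of $\cos(k\alpha)$, $k\ge1$, with $0<\norm{h_0}_3<\delta$. By translation invariance the functions $h_n$ are $2\pi/k$-periodic, so $\norm{h_n}_{-1/2}^2\le k^{-1}\norm{h_n}_0^2$. The lower bound in \eqref{energy} gives $\norm{h(t)}_{L^2}\ge e^{-3t/(2k)}k^{-3}\norm{h_0}_3$. At time $t=k$ this reads
$$
\norm{h(t)}_{L^2}\ge e^{-3/2}\,t^{-3}\norm{h_0}_3 .
$$
Since $k$ is arbitrary, no rate $t^{-m}$ with $m>3$ holds uniformly for small data in $H^3$.
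\end{rem}

\section{Exponential decay and growth of analytic solutions}\label{sec:analytic}

For $\nu\ge0$ consider the Wiener norms
$$
\norm f_{A_\nu}=\sum_{k\in\ZZ}e^{\nu|k|}|\hat f(k)|,\qquad \norm f_{A^s_\nu}=\norm{\Lambda^sf}_{A_\nu}.
$$
The first is an algebra norm, and the second is non-decreasing and log-convex in $s$. By $h\in C([0,T];A^1_{\nu(t)})$ we mean that $t\mapsto e^{\nu(t)\Lambda}h(t)$ is continuous in $A^1_0$. The next result contains Theorems 2--4 of \cite{GGS}. The decreasing radius of analyticity and the time reversal in its proof are taken from that paper.

\begin{theo}[Analytic solutions for small data]\label{thm:analytic}
Let $\bar\rho>0$ and $\nu_0>0$. There is $0<\varepsilon\le\nu_0/4$, depending only on $\nu_0$, such that if $h_0$ has zero mean and $\norm{h_0}_{A^1_{\nu_0}}<\varepsilon$, then Theorem \ref{thm:main} applies and the following statements hold for all $T>0$ and $0<\nu^*\le\nu_0/4$.
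\begin{enumerate}
\item With $\nu(t)=\nu_0-2\varepsilon\min\{\bar\rho t,1\}$, we have
$$
h\in C([0,T];A^1_{\nu(t)}),\qquad \norm{h(t)}_{A^1_{\nu(t)}}\le\norm{h_0}_{A^1_{\nu_0}} .
$$
\item For $0\le t_0\le t$,
$$
\norm{h(t)}_{A_{\nu^*}}\le\norm{h(t_0)}_{A_{\nu^*}},\qquad
\norm{h(t)}_{A_0}\le e^{-\sqrt{\bar\rho\nu^*(t-t_0)}}\norm{h(t_0)}_{A_{\nu^*}} .
$$
\item The function $g(t)=h(T-t)$ solves the RT unstable equation, in which $\bar\rho$ is replaced by $-\bar\rho$, and
$$
\norm{g(t)}_{A_{\nu^*}}\ge e^{\sqrt{\bar\rho\nu^*t}}\norm{g(0)}_{A_0},\qquad 0\le t\le T .
$$
\end{enumerate}
\end{theo}

\begin{proof}
Again let $\bar\rho=1$. For $\varepsilon$ small in terms of $\nu_0$ we have $\norm{h_0}_3<\delta$. Write $X_s=\norm h_{A^s_\nu}$. The norms differentiated below are locally Lipschitz in time, and the differential inequalities hold almost everywhere.

\medskip\noindent\textbf{The nonlinear term:} For $0<|x|\le\pi$, the function $\ell_x=\frac12\big(\cot\frac{x+iy}2+\cot\frac{x-iy}2\big)$ is holomorphic in $y$ and bounded by $C/|x|$ on the disc $|y|\le|x|/2$. By Cauchy's estimates,
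$$
R(x,y)=\sum_{j\ge2}r_j(x)y^j,\qquad |r_j(x)|\le C2^j|x|^{1-j}.
$$
In \eqref{reduced} we have $\norm f_{A_\nu}\le\min\{2X_0,|\beta|X_1\}$. If $X_1\le\frac14$, summing the series gives $\norm{R(\beta,f)}_{A_\nu}\le CX_0X_1$ and $\norm{R_y(\beta,f)}_{A_\nu}\le CX_1$. We apply these bounds to $Rf'$ and to its derivative $Rf''+R_y(f')^2$. Since $X_0X_1\le X_{-1}X_2$ and $X_1^2\le X_0X_2$, we obtain
\begin{equation}\label{wiener}
\norm{N(h)}_{A_\nu}\le CX_1X_2X_{-1},\qquad \norm{N(h)}_{A^1_\nu}\le CX_1X_2X_0 .
\end{equation}

\medskip\noindent\textbf{The radius of analyticity:} In this step $X_s$ refers to the approximation $h_n$ and to the radius $\mu(t)$ defined by $\dot\mu=-\norm{h_n}_{A_\mu}$, $\mu(0)=\nu_0$. Let $\varepsilon$ be small. As long as $\mu\ge0$ and $X_1\le\varepsilon$, \eqref{wiener} gives
$$
\dot X_1\le\dot\mu X_2-X_0+CX_1X_2X_0\le-X_0=\dot\mu .
$$
Hence $X_1+\nu_0-\mu\le\norm{h_0}_{A^1_{\nu_0}}<\varepsilon$, and both conditions persist for all $t\ge0$. Also $|\dot\mu|\le\varepsilon$, so $\mu(t)\ge\tilde\nu(t):=\nu_0-\varepsilon\min\{t,1\}$. By Fatou's lemma,
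$$
\norm{h(t)}_{A^1_{\tilde\nu(t)}}\le\norm{h_0}_{A^1_{\nu_0}} .
$$
Each Fourier coefficient of $h$ is continuous in time. Continuity in $A^1_{\nu(t)}$ follows for $t>0$ by dominated convergence, because $\nu(t)<\tilde\nu(t)$, and at $t=0$ by Scheff\'e's lemma. This proves statement 1.

\medskip\noindent\textbf{Decay and growth:} We return to $h$ and fix a radius $0\le\nu\le\nu_0/4$. Statement 1 gives $X_1\le\varepsilon$ and $X_2\le C\varepsilon/\nu_0$. For $\varepsilon$ small, \eqref{wiener} therefore yields
\begin{equation}\label{wienerenergy}
\dot X_0\le-X_{-1}+\norm{N(h)}_{A_\nu}\le-\tfrac12X_{-1}.
\end{equation}
The choice $\nu=\nu^*$ proves the first inequality in statement 2. For $t\ge t_0$, as long as $h(t)\ne0$, set
$$
U=\log\frac{\norm{h(t_0)}_{A_{\nu^*}}}{\norm{h(t)}_{A_0}},\qquad
p_k=\frac{|\hat h(k,t)|}{\norm{h(t)}_{A_0}},\qquad \lambda=\sum_{k\neq0}|k|p_k .
$$
By Jensen's inequality, $e^{\nu^*\lambda}\le\sum_ke^{\nu^*|k|}p_k\le e^U$. Using \eqref{wienerenergy} with $\nu=0$ and Jensen's inequality once more,
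$$
\dot U\ge\frac12\sum_{k\ne0}\frac{p_k}{|k|}\ge\frac1{2\lambda}\ge\frac{\nu^*}{2U}.
$$
Thus $U^2\ge\nu^*(t-t_0)$, which is the second inequality. Finally, reversing time in \eqref{graph} changes the sign of $\bar\rho$, and statement 3 is statement 2 on the interval $[T-t,T]$.
\end{proof}

\end{document}
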